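# A Barrier Against Manipulation on Almost All Profiles in Premise-Based Judgment Aggregation with Simple Formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manipulating the premise-based majority rule is NP-hard, even if all conclusions are short clauses. This is a worst-case statement, and in voting such barriers are known to give way on random profiles. We show that in judgment aggregation they can hold on almost all profiles.

For Hamming distance based manipulation, we prove a dichotomy over all finite sets of Boolean formula types. Either an optimal manipulation can always be computed in polynomial time, or manipulating a uniformly random profile is as hard as every NP search problem on uniformly random instances. Consequently, if one-way functions exist, there are explicit agendas of Horn clauses of length at most two on which almost every profile is manipulable by every judge, yet efficient algorithms find a manipulation with only negligible probability.

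For Horn clauses of length at most eight, it is even NP-hard to distinguish strategyproof agendas from agendas on which almost every profile is manipulable. Given one-way functions, this yields agendas of the latter kind on which no efficient algorithm finds any manipulation, even if it may choose the profile itself.

## 1 Introduction

Amira chairs the safety panel of a hospital. Its members assess whether a device is in **d**aily use ($d$), whether the staff are **t**rained ($t$), and whether the device has been **s**erviced ($s$). The panel votes on these premises and derives from them whether two regulations are met.

| | $d$ | $t$ | $s$ | $\neg d\lor t$ | $\neg d\lor s$ |
|---|---|---|---|---|---|
| member 1 | 1 | 0 | 0 | 0 | 0 |
| member 2 | 0 | 0 | 0 | 1 | 1 |
| member 3 | 1 | 1 | 1 | 1 | 1 |
| outcome | 1 | 0 | 0 | 0 | 0 |

The third member disagrees with four entries of the outcome. By denying $d$ he can reduce this number to three.

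Amira learns from Bredereck and Luo [3] that finding such lies is NP-hard on large agendas, even for implications like hers. But their proof needs carefully arranged opinions, and she does not get to arrange her colleagues' opinions. This leaves her with two questions.

1. Can manipulation be hard on almost all profiles, and for which formulas?
2. Can it be so hard that nobody can exhibit even one manipulable profile, although almost all profiles are manipulable?

We answer the first question for every finite class of formulas. Assuming one-way functions, the answer to the second is yes, already for Horn clauses of constant length.

### 1.1 Related Work

Bartholdi, Tovey and Trick [1] proposed computational hardness as a protection against strategic voting. Dietrich and List [7] introduced strategyproofness to judgment aggregation, and Dokow and Falik [8] studied it for Hamming preferences. Endriss, Grandi and Porello [10] proved that manipulating the premise-based rule is NP-complete, and cautioned that this need not give protection in practice. Baumeister et al. [2] treated quota rules and bribery, and de Haan [6] treated the Kemeny rule.

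Our starting point is the work of Bredereck and Luo [3], who asked whether the barrier survives for simple formulas. They showed that Hamming distance based manipulation is polynomial-time solvable for positive monotone clauses of length two. It is NP-hard for positive monotone clauses of length three, and for monotone or Horn clauses of length two. All these hardness results concern the worst case.

In voting, the evidence on typical instances points the other way [4, 11, 23, 26]. The quantitative Gibbard–Satterthwaite theorems [12, 18, 20] show that, for every rule far from the trivial ones, a random attempt manipulates a uniformly random profile with inverse-polynomial probability. Our results do not contradict them, since here there are exponentially many outcomes and preferences are restricted.

Elkind and Lipmaa [9] based the hardness of manipulation on one-way functions, but for modified protocols and specially constructed profiles. Smoothed analysis has been applied to winner determination [27] and to the doctrinal paradox [19]. We know of no earlier standard polynomial-time rule for which manipulation by one agent is shown to be almost always possible and almost never feasible on uniformly random profiles.

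### 1.2 Contributions and Organization

Section 2 fixes the model. Section 3 proves the dichotomy (Theorem 1). Its hard side contains all three hard clause classes of [3]. For each class on this side we also determine the exact assumption under which explicit hard agendas exist (Corollary 1). Section 4 answers the second question (Theorem 2 and Corollary 2). Section 5 summarizes the results and their limits.

Several ingredients are borrowed. From [3] we take variables on which the manipulator is outvoted, and a master variable that every manipulation must switch. Quadratic penalties for circuits go back to Rosenberg [25]. Our planting of a random instance is in the spirit of Impagliazzo and Levin [17], and its encoding resembles the noisy polynomials of Naor and Pinkas [21]. Second preimages serve as a hard search problem in [16].

## 2 Model and Preliminaries

### 2.1 Premise-Based Judgment Aggregation

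An *agenda* consists of a set $V$ of variables, the *premises*, and of formulas over $V$, the *conclusions*. We leave the negations of these formulas implicit. A complete and consistent judgment set is then an assignment $a\in\{0,1\}^V$, and a *profile* lists one assignment for each of $n$ judges.

As in [3], formulas may occur in several copies. We also allow copies of premises, which are conclusions of length one. The *weight* of a formula is its number of copies, so weights are written in unary. The Hamming distance $\mathrm{HD}(a,z)$ is the total weight of the premises and conclusions on which $a$ and $z$ differ.

A *premise-based quota rule* accepts a premise if the number of its supporters reaches a threshold, and then evaluates the conclusions. The *majority rule* has odd $n\ge3$ and threshold $(n+1)/2$.

Suppose a judge with assignment $a$ changes the outcome from $z$ to $z'$ by misreporting. Her *gain* is $\mathrm{HD}(a,z)-\mathrm{HD}(a,z')$, and the report is a *manipulation* if the gain is positive. This is the notion of [10], that is, UPQR-HD-Manipulation from [3] with a complete desired set.

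A *random profile* is a uniformly random one. This distribution is known as impartial culture.

### 2.2 Decision Variables

Fix a judge with assignment $a$, and let $z$ be the truthful outcome. A premise $i$ is a *decision variable* if her report determines $z_i$. In this case $z_i=a_i$, and we call $a_i$ its *type*. She can *switch* any set of decision variables away from their types, and she can change nothing else. The *state* of a premise $i$ is the pair $a_iz_i\in\{00,01,10,11\}$.

For the majority rule put
$$p=\binom{n-1}{(n-1)/2}2^{-(n-1)}\in\Big[\frac1n,\frac12\Big],\qquad \theta=\frac p2 .$$

**Observation 1.** *In a random profile, the votes on different premises are independent. A premise is a decision variable of a given type with probability $\theta$. States $00$ and $11$ each have probability $(1+p)/4$. States $01$ and $10$ each have probability $(1-p)/4\ge1/8$.*

### 2.3 Formula Restrictions

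Let $\Gamma$ be a finite set of Boolean functions. In a *$\Gamma$-agenda*, each conclusion is a copy of a premise or a function from $\Gamma$ applied to premises, not necessarily distinct. Negating a conclusion does not affect distances. We therefore identify functions that differ only by negating the output, permuting arguments, or adding inessential arguments.

**Definition 1.** $\Gamma$ is *tame* if all its functions with at least two essential variables are one and the same function among $x_1\lor x_2$, $x_1\land x_2$ and $x_1\oplus x_2$.

We use the following consequence of a theorem of Couceiro and Lehtonen [5]. If a Boolean function has $k\ge4$ essential variables and is not a parity function, then identifying two suitable variables leaves exactly $k-1$ essential variables.

### 2.4 Hardness Assumptions

In cryptographic statements, *efficient* means computable by circuits of size polynomial in $\lambda$, and *negligible* means $\lambda^{-\omega(1)}$.

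For a circuit $C(x,y)$, a *witness* for $x$ is a string $y$ with $C(x,y)=1$. A *hard search problem* is a sequence of circuits $C_\lambda$, computable in time $\mathrm{poly}(\lambda)$, with two properties. At least half of all $x$ have a witness. Efficient algorithms find a witness for a uniformly random $x$ with only negligible probability.

One-way functions imply universal one-way hash functions [24, 13]. These are efficiently computable compressing functions $h_k$ such that, given a uniformly random key $k$ and input $w$, it is infeasible to find $w'\ne w$ with $h_k(w')=h_k(w)$. At least half of all $w$ have such a partner, so taking $x=(k,w)$ gives a hard search problem.

One-way functions also imply pseudorandom generators $\{0,1\}^\lambda\to\{0,1\}^{2\lambda}$ [15].

## 3 Manipulation of Random Profiles

In this section the rule is the majority rule. The attacker sees all votes and may choose which judge to advise.

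> **Random-Profile Manipulation**
> **Input:** An agenda and a random profile.
> **Task:** Name a judge and a manipulation for her.

**Theorem 1.** *If $\Gamma$ is tame, a report of maximum gain can be computed in polynomial time for every $\Gamma$-agenda, profile and judge.*

*If $\Gamma$ is not tame, then given a circuit $C(x,y)$, an odd $n\ge3$ and $\lambda$, both in unary, one can construct in polynomial time a $\Gamma$-agenda $\Phi$ with the following properties for $n$ judges.*

*(a) If at least half of all $x$ have a witness, then with probability at least $1-2^{-\lambda}$ every judge can manipulate a random profile.*

*(b) Suppose an algorithm solves Random-Profile Manipulation on $\Phi$ with probability $\varepsilon$. With one call to it and polynomial additional time, one finds a witness for a uniformly random $x$ with probability at least $(\varepsilon-2^{-\lambda})/\mathrm{poly}(n,\lambda)$.*

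**Corollary 1.** *Suppose $\Gamma$ is not tame. Let $n=n(\lambda)\ge3$ be odd, polynomially bounded and polynomial-time computable.*

*(i) Given a $\Gamma$-agenda and $\lambda$ in unary, it is NP-hard to distinguish whether the fraction of manipulable profiles is at most $2^{-\lambda}$ or at least $1-2^{-\lambda}$.*

*(ii) A hard search problem exists if and only if there are $\Gamma$-agendas $\Phi_\lambda$, computable in time $\mathrm{poly}(\lambda)$, such that every judge can manipulate a random profile with probability at least $1-2^{-\lambda}$, while efficient algorithms solve Random-Profile Manipulation with negligible probability. In particular, such agendas exist if one-way functions exist.*

*Proof.* For (i), let $x$ be the empty string. If $C$ is satisfiable, apply (a). Otherwise apply (b) to exhaustive search.

The forward direction of (ii) is Theorem 1. For the converse, let $x$ be the profile and let a witness be a judge together with a manipulation. ∎

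The agendas in (ii) contain no secret. Their hardness comes from the votes, so even unlimited preprocessing of the agenda into a polynomial-size circuit does not help.

### 3.1 Tractable Cases

The first lemma slightly extends the polynomial-time result of [3].

**Lemma 1.** *For tame $\Gamma$, a report of maximum gain can be computed in polynomial time.*

*Proof.* Let $t_i\in\{0,1\}$ indicate that the decision variable $i$ is switched. Formulas with at most one essential decision variable contribute affine terms to the gain. A parity of two decision variables contributes $-t_i-t_j+2t_it_j$.

For $x_1\lor x_2$, switching a variable of type 1 never helps, because the judge accepts every disjunction containing it. So we switch only variables of type 0. A disjunction of two of them contributes $-t_i-t_j+t_it_j$. The case $x_1\land x_2$ is symmetric.

In each case we maximize a quadratic polynomial with nonnegative quadratic coefficients. This is a minimum cut problem [22]. ∎

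### 3.2 From Agendas to Quadratic Polynomials

We cannot prescribe the state of any premise. Instead, we use large blocks of premises, whose statistics are predictable, and single premises called hubs, whose states are not. The difficulty is that no state of the hubs may offer an easy manipulation.

We work with *active*, *pool* and *hub* symbols. A *pattern* $\varphi$ is a function from $\Gamma$ applied to symbols, among which one or two distinct symbols are active. Fix the states $\eta$ of the hubs, and give all other symbols independent random states as in Observation 1. Let $A$ be the indicator of $\varphi(a)=\varphi(z)$.

* For an active symbol $u$, let $\ell^u_\alpha$ be the expected change of $A$ when $u$ is a decision variable of type $\alpha$ and is switched.
* For two active symbols $u,v$ that are decision variables of types $\alpha,\beta$, let $J_{\alpha\beta}$ be the expectation of $A_{11}-A_{10}-A_{01}+A_{00}$. Here the subscripts of $A$ indicate which of $u,v$ are switched.

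A *scheme* is a list of patterns with positive rational weights, together with a *price* $w_u>0$ for each active symbol $u$. Its *gain polynomial* $G_\eta$ has two variables $t_{u0},t_{u1}$ for each active symbol. Each price contributes $-w_u(t_{u0}+t_{u1})$. Each pattern contributes its weight times
$$\sum_\alpha \ell^u_\alpha t_{u\alpha}+\sum_\beta \ell^v_\beta t_{v\beta}+\theta\sum_{\alpha,\beta}J_{\alpha\beta}\,t_{u\alpha}t_{v\beta},$$
where only the first sum appears if there is just one active symbol. Let $m$ be the number of variables of $G_\eta$.

**Lemma 2.** *Given a scheme whose size, weights and prices are at most $N$, one can construct in time $\mathrm{poly}(N,n,\lambda)$ a $\Gamma$-agenda that has the hubs among its premises. With probability at least $1-2^{-\lambda}$, a random profile has the following properties for every judge, where $\eta$ denotes her hub states.*

*(i) From any manipulation one can compute in polynomial time a point $t\in[0,1]^m$ with $G_\eta(t)>0$.*

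*(ii) If $G_\eta(t)\ge1$ for some $t\in\{0,1\}^m$, then she can manipulate.*

*Proof.* Put $\gamma=1/(4m)$. Replace each active or pool symbol by a block of $M$ premises. A pattern of weight $\omega$ with $b$ distinct non-hub symbols becomes its $M^b$ instantiations, each of weight $\omega/M^b$. Each premise in the active block $u$ gets weight $(w_u+\gamma)/M$. Each hub and each pool premise gets a weight larger than the total weight of all instantiations.

To obtain integers, first round $\omega$ and $w_u+\gamma$ up to multiples of $1/M$, and finally multiply all weights by a fixed power of $M$. We ignore this common factor below.

Undoing the switch of a hub or pool premise increases the gain. So we may assume that only active premises are switched. Let $t_{u\alpha}$ be the switched fraction of the decision variables of type $\alpha$ in block $u$.

The instantiations of a pattern range over a product of blocks. Hence the gain divided by $\theta$ is a multilinear quadratic polynomial $\widehat G(t)$ without constant term. Its coefficients are those of $G_\eta(t)-\gamma\|t\|_1$, except for the rounding and for empirical frequencies taking the place of probabilities.

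Choose $M=\mathrm{poly}(N,n,\lambda)$ large enough. By Hoeffding's inequality, with probability at least $1-2^{-\lambda}$ all coefficient errors are at most $\gamma/m$, for all judges and all $\eta$. On $[0,1]^m$, the linear and quadratic monomials sum to at most $m\|t\|_1$. Thus
$$G_\eta(t)-2\gamma\|t\|_1\le\widehat G(t)\le G_\eta(t).$$
The right inequality gives (i). The left one gives (ii), since $2\gamma m=1/2$. ∎

The error bound is proportional to $\|t\|_1$. This is why random fluctuations cannot create manipulations that switch only a few premises.

### 3.3 Gadgets for All Remaining Formula Classes

A *selector* is a sum of patterns with a single active symbol $u$. Let $g(\alpha,\eta)$ be its coefficient of $t_{u\alpha}$, and let $g^*$ be the maximum of $g$. We call $(\alpha,\eta)$ *open*, and $\eta$ *open for* $\alpha$, if $g(\alpha,\eta)=g^*$.

A *conflict gadget* is a scheme with three *main* active symbols $\sigma,u,v$, which have no price, and possibly some auxiliary active symbols. Set the type-$\alpha$ variables of the main symbols to Boolean values, also written $\sigma,u,v$, and set their other variables to 0. Let $N_{\alpha,\eta}(\sigma,u,v)$ be the maximum of the gain polynomial over Boolean values of the auxiliary variables.

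**Definition 2.** A *kit* consists of a selector, a pattern $\varphi^+$ with two active symbols, and a conflict gadget. They use at most three hubs in total and satisfy the following conditions.

* **(K1)** We have $g^*>0$, and each $\eta$ is open for at most one type. There is a number $\rho\le1/2$ such that, for every type occurring in an open pair, a random $\eta$ is open for that type with probability $\rho$.
* **(K2)** The coefficients $\ell^u_\alpha,\ell^v_\alpha,J_{\alpha\alpha}$ of $\varphi^+$ are the same for all open pairs, and $J_{\alpha\alpha}>0$.
* **(K3)** We have $N_{\alpha,\eta}(0,0,0)=0$ for all pairs. Some open pair, called *best*, has a function $N^*$ that is pointwise at least $N_{\alpha,\eta}$ for all open pairs. Moreover, $N^*(1,u,v)$ is an affine function minus $c\,uv$, where $c>0$.

All these numbers must be computable in time $\mathrm{poly}(n)$. Weights and prices must be at most $\mathrm{poly}(n)$. The numbers $g^*$, $J_{\alpha\alpha}$, $c$, and the gap between $g^*$ and the other values of $g$, must be at least $1/\mathrm{poly}(n)$.

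Observation 1 gives $\rho\ge8^{-3}$. We make one convention for parity functions. Their coefficients do not depend on types, so the gain polynomial depends only on the sums $t_{u0}+t_{u1}$. In this case we set $t_{u0}=t_{u1}$ and regard the two types as one.

**Lemma 3.** *If $\Gamma$ is not tame, it has a kit.*

*Proof.* Exchanging 0 and 1 in all votes preserves the rule and the distribution. We may therefore exchange 0 and 1 in all functions of $\Gamma$.

Table 1 lists eight kits. There $h,h',h''$ are hubs, $r$ is a pool, and $\mathbf r$ is a sum of as many distinct pools as are needed to reach arity $k$. NAE is the not-all-equal function. The *mirror* of a pair complements the type and all hub states.

**Table 1.** Kits. Parentheses give $J_{\alpha\alpha}$ for open pairs.

| | Functions | Selector | Open pairs | $\varphi^+$ | Conflict gadget |
|---|---|---|---|---|---|
| 1 | $\lor$ and $\land$ | $u\lor h$ | $\alpha=0$, $h=10$ | $u\lor v$ $(1)$ | $u\land v$ $(-1)$ |
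| 2 | $\lor$ and $f$ (see below) | as in 1 | as in 1 | as in 1 | $f(u,v,h)$ $(\delta)$ |
| 3 | $x_1\lor(x_2\land x_3)$ | as in 1 | as in 1 | as in 1 | $r\lor(u\land v)$ $(-p/2)$ |
| 4 | NAE | $\mathrm{NAE}(u,r,h)$ | $\alpha=0$, $h=10$; mirror | $u\oplus v$ $(2)$ | $\mathrm{NAE}(u,v,h)$ $(-1)$ |
| 5 | Maj | $\mathrm{Maj}(u,r,h)+\mathrm{Maj}(u,h'',r)+\mathrm{Maj}(u,h'',h')$ | $\alpha=0$, $h=h''=10$, $h'=11$; mirror | $\mathrm{Maj}(u,v,h')$ $(1)$ | $\mathrm{Maj}(u,v,h)$ $(-1)$ |
| 6 | parity, $k\ge3$ | $u\oplus h\oplus\mathbf r$ | $h\in\{01,10\}$ | $u\oplus v\oplus\mathbf r$ $(2p^{k-2})$ | $u\oplus v\oplus h\oplus\mathbf r$ $(-2p^{k-3})$ |
| 7 | $\neg x_1\lor x_2$ | $\neg h\lor u$ | $\alpha=0$, $h=01$ | $\neg u\lor v$ $(1)$ | Gadget A |
| 8 | $\lor$ and $\oplus$ | as in 1 | as in 1 | as in 1 | Gadget B |

Row 2 requires $f(0,0,1)=1$ and
$$\delta:=f(1,1,0)-f(1,0,0)-f(0,1,0)+f(0,0,0)<0 .$$
In rows 3 and 4, the binary function arises by identifying two arguments.

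*The selectors.* Observation 1 gives the following coefficients for type 0.

| Pattern | $h=00$ | $h=01$ | $h=10$ | $h=11$ |
|---|---|---|---|---|
| $u\lor h$ | $-1$ | $0$ | $1$ | $0$ |
| $\neg h\lor u$ | $0$ | $1$ | $0$ | $-1$ |
| $\mathrm{NAE}(u,r,h)$ | $-p/2$ | $-p/2$ | $1/2$ | $-1/2$ |
| $\mathrm{Maj}(u,r,h)$ | $-1/2$ | $-1/2$ | $p/2$ | $-p/2$ |
| $u\oplus h\oplus\mathbf r$ | $-p^{k-2}$ | $p^{k-2}$ | $p^{k-2}$ | $-p^{k-2}$ |

For type 1, the first two patterns have coefficients at most 0. For the other three, mirroring preserves all coefficients. For type 0 and $h''=10$, the pattern $\mathrm{Maj}(u,h'',h')$ attains the maximum possible coefficient 1 exactly when $h'=11$. This gives the open pairs and (K1).

The values of $J$ follow directly from the definition. For example, $r\lor(u\land v)$ has mixed difference $-1$ if $r=00$, $+1$ if $r=10$, and 0 otherwise. Its expectation is $-p/2$. In each row, all open pairs give $\varphi^+$ the same coefficients, and in rows 1–6 the same holds for the conflict pattern. This proves (K2), and it proves (K3) for rows 1–6.

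*Gadget A.* Use an auxiliary symbol $w$ and a second hub $h'$. Take $\neg w\lor v$ with weight $2/\theta$ and $\neg u\lor w$ with weight $1/\theta$. For $u,v$ of type 0 and $w$ of type 1, these patterns have $J=1$ and $J=-1$, respectively.

Add $\neg w\lor h'$ with a large weight. Its coefficient of $t_{w1}$ is 1 if $h'=10$, and all its other coefficients are at most 0. Choose the price of $w$ so that the total linear coefficient of $t_{w1}$ is $-1$ when $h'=10$. If the weight is large enough, this price is positive and setting $t_{w0}=1$ never pays.

The terms containing $t_{w1}$ are then at most $t_{w1}(2v-u-1)$, with equality when $h'=10$. The maximum of this expression is $v-uv$, which proves (K3).

*Gadget B.* Use auxiliary symbols $u'$ and $v'$. The pattern $u'\lor v'$ with weight $1/\theta$ has quadratic part
$$t_{u'0}t_{v'0}+t_{u'0}t_{v'1}+t_{u'1}t_{v'0}-t_{u'1}t_{v'1}.\tag{1}$$
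Add $u'\oplus\sigma$ and $u'\oplus u$, each with weight $n/\theta$. Their quadratic part is $2n(\sigma+u)(t_{u'0}+t_{u'1})$.

Each unit of weight on $u'\lor v'$ or $u'\lor r$ favors $t_{u'0}$ over $t_{u'1}$ by $(1-p)/2$. So far this advantage is at most $n$. Add $u'\lor r$ with the weight that raises it to $2n$. Then add $u'\oplus h$ with a large weight, and choose a positive price so that the two linear coefficients are $-n$ and $-3n$ when $h\in\{01,10\}$. For the other states of $h$ they are smaller. Treat $v'$ in the same way, with $v$ in place of $u$.

Apart from (1), the coefficients of $t_{u'0}$ and $t_{u'1}$ for an open pair are $n(2\sigma+2u-1)$ and $n(2\sigma+2u-3)$. Both have absolute value at least 3, whereas changing one variable changes (1) by at most 2. Hence the optimum has $t_{u'0}=\sigma\lor u$ and $t_{u'1}=\sigma\land u$, and likewise for $v'$.

For $\sigma=1$, expression (1) becomes $1+u+v-uv$, and the remaining terms are affine on Boolean inputs. For $\sigma=u=v=0$, the maximum is 0 in every hub state. This proves (K3).

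*The table covers every $\Gamma$ that is not tame.* The functions with two essential variables are $\lor$, $\land$, $\oplus$ and $\neg x_1\lor x_2$. Suppose identification of variables yields the last of these, or two of the first three. Then row 1, 7 or 8 applies, possibly after exchanging 0 and 1.

Assume this does not happen. Then $\Gamma$ contains a function with at least three essential variables. By Section 2.3, identification yields either a parity function of at least three variables (row 6) or a function $f$ with exactly three essential variables.

Normalize $f(0,0,0)=0$. The *kind* of position $l$ is the pair $(f(e_l),f(\mathbf 1-e_l))$, where $e_l$ is the $l$-th unit vector. Together with $f(1,1,1)$, it determines the function obtained by identifying the other two positions.

Suppose first that $f(1,1,1)=0$. Kinds $(1,0)$ and $(0,1)$ would yield $\neg x_1\lor x_2$, so only kinds $(0,0)$ and $(1,1)$ occur. If zero or two positions have kind $(1,1)$, then $f$ has an inessential variable. If one or three do, then $f$ is $\neg\mathrm{NAE}(x_1,x_2,\neg x_3)$ or NAE, respectively.

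Suppose next that $f(1,1,1)=1$. Kind $(1,1)$ yields $\lor$ and kind $(0,0)$ yields $\land$, so they do not both occur. By exchanging 0 and 1, we may assume that $(0,0)$ does not occur. Three cases remain.

* Kind $(1,1)$ occurs, and either all positions have this kind or some position has kind $(1,0)$. In the latter case, make that position the third one. Then $f(0,0,1)=1$ and $\delta\le-1$, so row 2 applies.
* Exactly the kinds $(1,1)$ and $(0,1)$ occur. Then $f$ is $x_1\lor x_2$, which is excluded, or the function of row 3.
* Only kinds $(1,0)$ and $(0,1)$ occur. If 0, 1, 2 or 3 positions have kind $(1,0)$, then $f$ is, respectively, Maj, a single variable (excluded), $\mathrm{Maj}(x_1,x_2,\neg x_3)$, or parity.

Finally, a negated third argument does no harm in rows 4 and 5. That argument is always a pool or a hub used only in this position, and complementing its state preserves the distribution. The parity in row 4 comes from identifying the first two arguments. ∎

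### 3.4 Intractable Cases: Manipulation vs. Search

Let $D$ be a circuit in which some inputs are marked as *screened*. We use one group of the kit's hubs with states $\eta_0$, and a fresh group with states $\eta_i$ for each screened input $i$. An input assignment is *admissible* if $\eta_0$ is open for some type $\alpha$, and $\eta_i$ is open for $\alpha$ whenever the screened input $i$ has value 1.

**Lemma 4.** *Given a kit and $D$, one can construct in time $\mathrm{poly}(|D|,n)$ a scheme with polynomially bounded weights and prices that has the following properties.*

*(i) From $t\in[0,1]^m$ with $G_\eta(t)>0$, one can compute in polynomial time an admissible assignment accepted by $D$.*

*(ii) If $\eta_0$ belongs to the best pair and $D$ accepts an admissible assignment, then $G_\eta(t)=1$ for some Boolean $t$.*

*Proof.* Assume that $D$ consists of NOT and AND gates, and introduce a Boolean variable $\tau_i$ for each wire. Define three kinds of penalties:

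* $(\tau_i+\tau_k-1)^2$ for a gate $\tau_k=\neg\tau_i$;
* $\tau_i\tau_j-2\tau_i\tau_k-2\tau_j\tau_k+3\tau_k$ for a gate $\tau_k=\tau_i\land\tau_j$;
* $1-\tau_k$ for the output wire $k$.

Let $q(\tau)$ be 1 minus the sum of the penalties, written as a multilinear polynomial. It equals 1 on accepting computations and is at most 0 elsewhere.

Create one main symbol for each wire and one further main symbol $\sigma$. For each positive quadratic term of $q$, add a copy of $\varphi^+$. For each negative one, add a conflict gadget on $\sigma$ and the two wires, with fresh auxiliary symbols. All of these use the hubs $\eta_0$.

Evaluate the resulting polynomial for the best pair and maximize over the auxiliary variables. By (K2) and (K3), we can scale the copies and add a linear form so that the result $T_0$ satisfies $T_0(1,\tau)=q(\tau)$ and $T_0(0,0)=0$. The coefficient of $\sigma$ supplies the constant term of $q$.

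Next, add copies of $\varphi^+$ between $\sigma$ and each wire, and adjust the linear form, to obtain
$$T(\sigma,\tau)=T_0(\sigma,\tau)-K_1(1-\sigma)\sum_i\tau_i .$$
For polynomially large $K_1$, we have $T(0,\tau)\le0$ for all $\tau$, and $T(1,\tau)=q(\tau)$.

It remains to implement the linear form. Attach to every main symbol the selector on $\eta_0$ with weight $K_2$. Attach to each screened input $i$ also the selector on $\eta_i$ with weight $K_2$. Choose the prices so that, when the attached selectors are open, selectors and price together give the required linear coefficient.

For polynomially large $K_2$, all prices are positive. Moreover, setting a main variable to 1 while one of its selectors is not open for its type then loses more than all other terms together can contribute.

For (i), use multilinearity to round $t$, one coordinate at a time, to a Boolean point with $G_\eta(t)>0$. By (K3), some main variable equals 1. By the choice of $K_2$, every such variable has open selectors. By (K1), they all have the same type. Let $\sigma,\tau$ be the values of the main variables of that type. Then (K2) and (K3) give $0<G_\eta(t)\le T(\sigma,\tau)$. Hence $\sigma=1$, and $\tau$ is an accepting computation on an admissible input.

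For (ii), take $\sigma=1$, the accepting computation, and optimal auxiliary values. ∎

*Proof of Theorem 1.* The tame case is Lemma 1. Otherwise take a kit from Lemma 3.

*Construction.* If $x$ is empty, put $s=L=0$ and $D=C$. Otherwise let $b=\lceil\log_2|x|\rceil+1$, and pad $x$ with fewer than $b$ ignored bits so that its length is $s=bd$. Then $s\le2^b$. Read $x$ as a polynomial of degree less than $d$ over the field $\mathbb F$ with $2^b$ elements.

Let $L$ be the largest integer with $\mu:=2^s\rho^L\ge1$. Then $\mu<1/\rho$ and $L\le s\le|\mathbb F|$. Fix distinct points $\xi_1,\dots,\xi_L\in\mathbb F$.

The circuit $D$ has inputs $x,y$ and screened inputs $e_{l,c}$ for $1\le l\le L$ and $c\in\mathbb F$. It accepts if $C(x,y)=1$ and $e_{l,x(\xi_l)}=1$ for all $l$. Apply Lemmas 4 and 2 to $D$, and let $\Phi$ consist of $K=O(\lambda+\log n)$ disjoint copies of the resulting agenda. Choose the blocks so large that the conclusions of Lemma 2 hold in all copies with probability at least $1-2^{-\lambda-1}$.

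Fix a judge and a copy. Call $x$ *available* if $\eta_0$ is open for some type and the $L$ hub groups of the inputs $e_{l,x(\xi_l)}$ are open for that type. A pair $(x,y)$ extends to an admissible accepted assignment exactly when $x$ is available and $y$ is a witness for it. Given any open $\eta_0$, each $x$ is available with probability $\rho^L$.

*Proof of (a).* With probability at least $8^{-3}$, the state $\eta_0$ belongs to the best pair. Condition on this event. Let $Z$ count the available strings that have a witness, so that $\mathbb EZ\ge\mu/2\ge1/2$.

Fix $x$, and group the strings $x'\ne x$ by the set $I$ of evaluation points at which they agree with $x$. We have $|I|<d$, and each group has at most $|\mathbb F|^{d-|I|}$ members. Therefore
$$\sum_{x'}\Pr[x'\text{ available}\mid x\text{ available}]
\le1+\sum_{|I|<d}|\mathbb F|^{d-|I|}\rho^{L-|I|}
\le1+\mu\Big(1+\frac1{\rho|\mathbb F|}\Big)^{L}
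\le1+\frac{e^{1/\rho}}\rho .$$
The right side is at most an absolute constant $\kappa$. Hence $\mathbb EZ^2\le\kappa\,\mathbb EZ$, and $\Pr[Z>0]\ge(\mathbb EZ)^2/\mathbb EZ^2\ge1/(2\kappa)$.

So the hypothesis of Lemma 4(ii) holds with constant probability, independently in each copy. For suitable $K$, with probability at least $1-2^{-\lambda-1}$ it holds for every judge in some copy. Lemma 2(ii) now gives (a).

*Proof of (b).* Gains add over copies, so every manipulation has positive gain in some copy. Consider the following experiment. Choose a judge and a copy at random, and run the algorithm on a random profile. Then try to extract an admissible accepted assignment for this judge and copy, using Lemmas 2(i) and 4(i).

Let $P_x$ be the probability that this produces $x$ together with a witness. Then
$$\sum_xP_x\ge\frac{\varepsilon-2^{-\lambda}}{nK}.$$

Given a random challenge, pad it with random bits to obtain $x$. Run the same experiment, but condition the profile on $x$ being available. To do so, resample the votes on the main hub group until it is open, and then do the same for each of the $L$ relevant groups. Each trial succeeds with constant probability. Stopping after polynomially many trials costs at most a factor of 2, independently of $x$.

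The conditioning event has probability at most $\rho^L$, and it is implied by the event that $x$ is produced. Apart from the factor of 2, the success probability is therefore at least
$$\sum_x2^{-s}\frac{P_x}{\rho^L}=\frac1\mu\sum_xP_x\ge\rho\,\frac{\varepsilon-2^{-\lambda}}{nK}.\qquad∎$$

## 4 Manipulation of Arbitrary Profiles

Theorem 1 leaves room for a tiny set of easy profiles. Longer clauses allow us to remove it. Call an agenda *strategyproof* if no premise-based quota rule can be manipulated on it, for any number of judges and any profile.

**Theorem 2.** *Given a propositional formula $\psi$, and $n_0$ and $\lambda$ in unary, one can construct in polynomial time an agenda of Horn clauses of length at most eight with the following properties.*

*(a) If $\psi$ is unsatisfiable, the agenda is strategyproof.*

*(b) If $\psi$ is satisfiable, then for each odd $n$ with $3\le n\le n_0$, with probability at least $1-2^{-\lambda}$ every judge can manipulate the majority rule on a random profile.*

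**Corollary 2.** *Suppose one-way functions exist, and let $n_0=\mathrm{poly}(\lambda)$. One can sample in polynomial time agendas of Horn clauses of length at most eight that always satisfy the conclusion of (b), and on which every efficient algorithm has only negligible probability of producing a quota, a profile, a judge and a manipulation.*

*Proof.* Let $\psi_y$ express that $y\in\{0,1\}^{2\lambda}$ lies in the range of a pseudorandom generator. Sample $y$ from the generator and apply Theorem 2 to $\psi_y$. For a uniformly random $y$, the agenda would be strategyproof with probability at least $1-2^{-\lambda}$. Manipulations can be verified in polynomial time, so an algorithm that finds one would break the generator. ∎

### 4.1 Condition for Strategyproofness

Consider an agenda with premise weights $w_i$ whose other formulas are clauses on at least two distinct variables. Let $W(z)$ be the total weight of the clauses falsified by $z$. Let $B(a,z)$ be the total weight of those falsified by both $a$ and $z$. The clauses contribute $W(a)+W(z)-2B(a,z)$ to the distance. Thus switching a set $S$, which turns $z$ into $z'$, has gain
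$$W(z)-W(z')-\sum_{i\in S}w_i-2\big(B(a,z)-B(a,z')\big).\tag{2}$$

**Lemma 5.** *The agenda is strategyproof if and only if changing any one coordinate $i$ of any assignment changes $W$ by at most $w_i$ in absolute value.*

*Proof.* A clause falsified by both $a$ and $z'$ has no variable in $S$, so $z$ also falsifies it. Hence $B(a,z')\le B(a,z)$. Under the stated condition, (2) is therefore at most 0.

Conversely, suppose $z$ and $z'$ differ only at $i$, and $W(z)-W(z')>w_i$. Let $a$ agree with $z$ at $i$ and disagree with it everywhere else. Let two other judges vote as $z$ and $z'$, and use the majority rule. Every clause contains a variable other than $i$, so both $B$-terms vanish. Switching $i$ is then a manipulation. ∎

For clauses of length two, the change of $W$ is an affine function of the other coordinates. For positive monotone clauses, it is largest when the other coordinates are 0. In both cases a manipulable profile can be found in polynomial time whenever one exists. So Corollary 2 fails for these classes.

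### 4.2 Horn Clauses of Length at Most Eight

We need a polynomial that is monotone everywhere if $\psi$ is unsatisfiable, and visibly not monotone otherwise.

**Lemma 6.** *From $\psi$ one can compute in polynomial time a polynomial $F(u_1,\dots,u_N)$ of degree at most seven with $F(0)=0$ and the following properties. Its coefficients are rational, have a polynomially bounded common denominator, and have absolute values whose sum is bounded by an absolute constant. Moreover:*

*(i) If $\psi$ is unsatisfiable, all partial derivatives of $F$ are nonpositive on $\mathbb R^N$.*

*(ii) If $\psi$ is satisfiable, then $F(u^*)\ge2^{-9}$ for some $u^*\in\{0,1\}^N$.*

*Proof.* For every $\delta>0$, Håstad [14] reduces satisfiability to systems of linear equations modulo 2 with exactly three variables per equation. In the satisfiable case, some assignment satisfies a fraction at least $1-\delta$ of the equations. Otherwise no assignment satisfies more than a fraction $1/2+\delta$. Take $\delta=\epsilon/2$ with $\epsilon=2^{-50}$.

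Write the equations as $y_iy_jy_k=b$ over $\{\pm1\}$, and let $P_0(y)$ be the average of $b\,y_iy_jy_k$. Substituting $y_i=(u_{i^+}-u_{i^-})/2$ gives a cubic form
$$P(u)=\mathbb E[b\,u_iu_ju_k].$$
Here $(b,i,j,k)$ is drawn from a list of signed triples of distinct indices, with the three indices in random order. Let $\pi$ be the distribution of $i$, and discard unused indices.

If $\psi$ is satisfiable, then $P_0(y)\ge1/2$ for some $y\in\{\pm1\}^{N/2}$. Encoding $y/2$ gives a Boolean vector $u^*$ with $P(u^*)\ge1/16$. If $\psi$ is unsatisfiable, then $|P|\le\epsilon$ on $[-1,1]^N$, because $P_0$ is odd and multilinear.

Let $j'$ be an independent sample from $\pi$, and define
$$H(u)=\mathbb E\big[u_i+u_i^7+(u_i+u_j)^7+(u_i+u_{j'})^7\big],\qquad F=P^2-2^{-18}H .$$
The claims about the coefficients are immediate. For (ii), we have $H(u^*)\le258$, so $F(u^*)\ge2^{-8}-258\cdot2^{-18}>2^{-9}$.

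For (i), put $X=\mathbb E\,u_j^6$ and $Y_i=\mathbb E[u_j^6\mid i]$. We first show that
$$|P(u)|\le4\sqrt{\epsilon X}\qquad\text{for all }u\in\mathbb R^N.\tag{3}$$
By homogeneity we may assume $X=1$. Let $\tau=\epsilon^{-1/6}$, and obtain $u'$ from $u$ by setting to zero all entries of absolute value greater than $\tau$. Then $|P(u')|\le\epsilon\tau^3=\sqrt\epsilon$. Hölder's inequality with exponents $6,6,6,2$, followed by Markov's inequality, gives
$$|P(u)-P(u')|\le3\,\mathbb E\big[|u_iu_ju_k|\,\mathbf 1_{|u_i|>\tau}\big]\le3\Pr[|u_i|>\tau]^{1/2}\le3\sqrt\epsilon .$$
This proves (3).

Next, $|\partial_iP|\le3\pi_i\,\mathbb E[u_j^2\mid i]\le3\pi_iY_i^{1/3}$. By (3) and the weighted AM–GM inequality,
$$|\partial_i(P^2)|\le24\sqrt\epsilon\,\pi_iX^{1/2}Y_i^{1/3}\le12\sqrt\epsilon\,\pi_i(1+X+Y_i).$$
On the other hand, both $(i,j)$ and $(i,j')$ are exchangeable pairs. Thus
$$\partial_iH=\pi_i\Big(1+7u_i^6+14\,\mathbb E[(u_i+u_j)^6\mid i]+14\,\mathbb E[(u_i+u_{j'})^6\mid i]\Big).$$
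The inequality $u_j^6\le32\big((u_i+u_j)^6+u_i^6\big)$, applied to $j$ and $j'$, gives $\partial_iH\ge\pi_i(1+X+Y_i)/10$. Since $120\sqrt\epsilon\le2^{-18}$, we obtain $\partial_iF\le0$. ∎

*Proof of Theorem 2.* Take $F$ from Lemma 6 and put $R=2n_0$. Create a premise $h$ and $N$ blocks of $M$ premises each. For an assignment $z$, let $\bar z_i$ be its mean on block $i$, and put $u_i(z)=R(2\bar z_i-1)$.

Let $\Lambda=\mathrm{poly}(n_0)$ be a positive integer that bounds all $|\partial_iF|$ on $[-R,R]^N$. Define
$$U(z)=F(u(z))+\Lambda\sum_iu_i(z).$$
Give every block premise the weight $2R\Lambda/M$.

Write $-U$ as a multilinear polynomial of degree at most seven in the block premises. Rewrite each nonconstant monomial that has a negative coefficient by the identity
$$-z_1\cdots z_k=-1+\sum_{l=1}^k(1-z_l)\,z_1\cdots z_{l-1}.$$
For some constant $c$, this expresses $c-U$ as a nonnegative combination of products. Each product indicates that a Horn clause with one to seven literals is false.

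Append $\neg h$ to each of these clauses, and use its coefficient as its weight. The clauses remain Horn, have length between two and eight, and satisfy
$$W(z)=z_h\,(c-U(z)).$$
Give $h$ a weight larger than the total clause weight. Clearing denominators makes all weights integers, bounded by a polynomial in $|\psi|$, $n_0$ and $M$. The final agenda consists of $O(\lambda+\log n_0)$ disjoint copies of this construction.

*(a)* If $\psi$ is unsatisfiable, then $-\Lambda\le\partial_iF\le0$ on $[-R,R]^N$. Raising one block premise from 0 to 1 increases one $u_i$ by $2R/M$. It therefore changes $U$ by an amount between 0 and $2R\Lambda/M$. Changing $h$ changes $W$ by less than the weight of $h$. Lemma 5 applies.

*(b)* Since the coefficient sum of $F$ is bounded, there is an absolute constant $\zeta\in(0,1)$ such that $F$ changes by at most $2^{-11}$ between points of $[-2,2]^N$ at sup-distance at most $\zeta$.

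Choose a polynomially large $M\ge4R/\zeta$. By Hoeffding's inequality, the following statements hold in all copies with probability at least $1-2^{-\lambda-1}$:

* the truthful outcome satisfies $|u_i(z)|\le\zeta/2$ for all $i$;
* for every judge, at least a fraction $1/(4n_0)$ of each block consists of decision variables of type 0.

By switching such variables, a judge can raise each $u_i$ by at least 1, in steps of at most $\zeta/2$. So she can reach an outcome $z'$ for which $u(z')$ is within distance $\zeta$ of $u^*$.

In each copy, $h$ has state $01$ with probability at least $1/8$. With probability at least $1-2^{-\lambda-1}$, every judge has such a copy. In that copy she accepts all clauses, so the $B$-terms in (2) vanish. The weights of the switched premises cancel the linear part of $U$ exactly. Her gain, before clearing denominators, is therefore
$$F(u(z'))-F(u(z))\ge2^{-9}-2\cdot2^{-11}>0.\qquad∎$$

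## 5 Conclusion and Discussion

Table 2 summarizes the results. By Theorem 1, no finite formula class makes manipulation hard in the worst case but easy on the random profiles of all its agendas, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

**Table 2.** Hamming distance based manipulation. Entries marked † assume one-way functions. The clause length is denoted by $\ell$.

| Conclusions | Given profile | Random profile | Profile chosen by the attacker |
|---|---|---|---|
| positive monotone, $\ell\le2$ | P [3] | P | P (Lem. 5) |
| positive monotone, $\ell\le3$ | NP-hard [3] | hard† (Cor. 1) | P (Lem. 5) |
| Horn or monotone, $\ell\le2$ | NP-hard [3] | hard† (Cor. 1) | P (Lem. 5) |
| Horn, $\ell\le8$ | NP-hard [3] | hard† (Cor. 1) | hard† (Cor. 2) |
| any tame $\Gamma$ | P (Lem. 1) | P | not classified here |
| any other finite $\Gamma$ | hard (Thm. 1) | hard† (Cor. 1) | not classified here |

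These results show that simple formulas can support a real barrier. They do not show that a particular agenda from practice has one. Our agendas are large, are built for the purpose, and rely on copies of premises and conclusions. Theorem 1 concerns the majority rule and uniformly random profiles. In Corollary 2, whoever samples the agenda must keep the generator's seed secret.

Three questions remain open. What is the least clause length, between three and eight, for which Theorem 2 holds? How does the dichotomy change if all formulas must be pairwise inequivalent? Does an analogue of Theorem 1 hold for other quotas and for correlated judges?
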